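# Three is odd: a short proof of Ueno's formula size bound for majority, and a constant-factor improvement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueno (2009) improved Khrapchenko's lower bound $(l+1)^2$ on the formula size of the majority of $2l+1$ bits, using linear programming duality with clique constraints. We prove his theorem by a pairing argument and one application of Cauchy–Schwarz. A second count with the same pairing gives $1.14\,(l+1)^2$, whereas Ueno's bound is $(l+1)^2+1$ for large $l$. We also give short proofs of his results on recursive majorities, and strengthen the bound for balanced trees.

## 1. Known results and what is new

A *formula* is a binary tree with gates $\wedge,\vee$ and with literals at the leaves. Let $L(f)$ be the least number of leaves of a formula computing $f$. Let $L_m(f)$ be the same minimum over formulas without negated literals.

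Khrapchenko [5] proved $L(\mathrm{MAJ}_{2l+1})\ge (l+1)^2$ in 1971. The main theorem of Ueno [8] is the following improvement.

**Theorem 1 (Ueno).** *For every $l\ge1$,*
$$
L(\mathrm{MAJ}_{2l+1})\ \ge\ \frac{(l+1)^2}{1-\epsilon(l)},\qquad \text{where}\quad \epsilon(l)=\frac{l^2(l+1)}{6\binom{2l+1}{l}}.
$$

For $l\ge7$ this rounds up to $(l+1)^2+1$. I know of no better bound, and no simpler proof of this one, in the literature.

Ueno starts from the linear programming relaxation of Karchmer, Kushilevitz and Nisan [3]. He adds inequalities for cliques in the intersection graph of monochromatic rectangles and passes to the dual. He then assigns three kinds of weights, checks feasibility, and optimizes the weights.

**A simpler proof.** Section 2 proves Theorem 1 from the definition of a formula, with no linear program, duality, cliques or weights. It adds one observation to the textbook proof of Khrapchenko's bound (see [1, 2]): certain triples of cells cannot be covered by disjoint pairs.

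The idea of using all copies of $\mathrm{MAJ}_3$ inside $\mathrm{MAJ}_{2l+1}$ is Ueno's. Our pairing is the direct combinatorial counterpart of his clique inequalities.

**A stronger bound.** The pairing also shows where the loss in Khrapchenko's argument occurs. Ueno's bound gains one cell for each copy of $\mathrm{MAJ}_3$, but that cell lies in a whole wasted row or column of its rectangle. Section 3 counts these rows and columns. Put
$$
\gamma=\Big(\frac{5+\sqrt2}{6}\Big)^2=1.1428\ldots
$$

**Theorem 2.** *For every $l\ge 1$, $\ L(\mathrm{MAJ}_{2l+1})\ge\gamma\,(l+1)^2$.*

This exceeds Theorem 1 for all $l\ge4$. To my knowledge it is the first improvement of the leading constant in Khrapchenko's bound for majority.

**Recursive majorities.** Let $B_h$ be the function of $3^h$ variables computed by the complete ternary tree of $\mathrm{MAJ}_3$ gates of height $h$. Let $U_1=\mathrm{MAJ}_3$ and $U_h=\mathrm{MAJ}_3(U_{h-1},x_{2h},x_{2h+1})$. Laplante, Lee and Szegedy [6] proved $L(B_h)\ge4^h$. The remaining results of [8] are
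$$
L(U_h)=L_m(U_h)=4h+1,\qquad L_m(B_2)\ge20,\qquad L_m(B_h)\ge4^h+\tfrac{13}{36}\big(\tfrac83\big)^h\quad(h\ge2).
$$
Section 4 obtains all three from the next theorem. Parts (b) and (c) are new to my knowledge.

**Theorem 3.** *For every $h\ge1$:*

- *(a)* $L(U_h)=L_m(U_h)=4h+1$.
- *(b)* $L_m(B_h)\ge 36^h/(9^h-7^h+6^h)$.
- *(c)* $L(B_h)\ge\gamma\,4^h$.

Theorem 1 needs only Section 2.

## 2. Proof of Theorem 1

Take a formula with $s$ leaves computing $f$, and sets $X\subseteq f^{-1}(1)$ and $Y\subseteq f^{-1}(0)$. View $X\times Y$ as a table with rows $X$ and columns $Y$.

**Rectangles.** The table is partitioned into $s$ possibly empty rectangles (product sets) $R_1,\dots,R_s$, such that the literal at leaf $t$ is true on the rows of $R_t$ and false on its columns [4, 7]. To see this, start at the root and recurse. At an $\vee$ gate, split the rows according to whether the first child accepts. At an $\wedge$ gate, split the columns according to whether the first child rejects.

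**Squares.** Write $x^i$ for $x$ with bit $i$ flipped, and call a cell of the form $(x,x^i)$ an *edge*. If leaf $t$ reads variable $i$, then $x_i\ne y_i$ for all $(x,y)\in R_t$, so every edge of $R_t$ flips this same bit. Let $k_t$ be the number of these edges. They lie in distinct rows and distinct columns, and therefore span a $k_t\times k_t$ *square* $Q_t\subseteq R_t$. The *transposition*
$$
(x,y)\ \longmapsto\ (y^i,x^i)
$$
is an involution of $Q_t$, and it fixes only the edges.

**Cubes.** A *majority cube* is a subcube with three free coordinates that meets $X$ exactly in $110,101,011$ and meets $Y$ exactly in $001,010,100$. (Only the free bits are shown.) Exactly three cells of the table are pairs of opposite corners of the cube. Call them its *diagonals*:
$$
(110,001),\qquad(101,010),\qquad(011,100).
$$

**Lemma.** *Every majority cube has a diagonal that lies in none of the squares.*

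*Proof.* Suppose a diagonal $(x,y)$ lies in $Q_t$, and leaf $t$ reads variable $i$. Then $x_i\ne y_i$, so $i$ is a free coordinate. Hence the transposed cell $(y^i,x^i)\in Q_t$ is again a pair of opposite corners. It is a different diagonal, since $(x,y)$ is not an edge. So each square contains an even number of the three diagonals, and the squares are disjoint. ∎

**The count.** Let $f=\mathrm{MAJ}_{2l+1}$. Let $X$ and $Y$ be the inputs of weight $l+1$ and $l$, so that $|X|=|Y|=m=\binom{2l+1}{l}$. There are $(l+1)m$ edges.

A majority cube through $x\in X$ is obtained by freeing two ones and one zero of $x$, and each cube arises from three points $x$. So the number of cubes is
$$
T=\frac m3\binom{l+1}{2}\,l=\epsilon(l)\,m^2 .
$$
A diagonal determines its cube, so by the Lemma the squares miss at least $T$ cells. By Cauchy–Schwarz,
$$
(l+1)^2m^2=\Big(\sum_t k_t\Big)^2\ \le\ s\sum_t k_t^2\ \le\ s\,(m^2-T)=s\,\big(1-\epsilon(l)\big)\,m^2 .
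$$
This is Theorem 1. ∎

## 3. A constant factor

A cell of $R_t\setminus Q_t$ lies in a row or column of $R_t$ that misses $Q_t$ entirely. This leads to the following strengthening of Khrapchenko's general bound $E^2/(|X||Y|)$. Put $c=\sqrt2-1$, so that $2c+c^2=1$.

**Proposition.** *Let $X\subseteq f^{-1}(1)$ and $Y\subseteq f^{-1}(0)$ be nonempty, with $E$ edges. Take a family of $T$ majority cubes and a number $D\ge1$. Suppose that for every $z\in X\cup Y$ and every coordinate $i$, at most $D$ cubes of the family contain $z$ and have $i$ free. Then*
$$
L(f)\ \ge\ \frac{(E+cT/D)^2}{|X|\,|Y|}.
$$

*Proof.* Using the Lemma, mark in each cube one diagonal that lies outside all the squares. Let $Dw_t$ be the number of marked cells in $R_t$, so that $\sum_t w_t=T/D$.

Fix $t$ and drop the subscript. Write the side lengths of $R$ as $k+a$ and $k+b$, with $a\ge b\ge0$. The variable read by the leaf is free in every cube whose marked cell lies in $R$. Hence each line (row or column) of $R$ contains at most $D$ marks. This has two consequences.

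- Every mark in $R$ lies in one of the $a+b$ lines that miss $Q$, so $w\le a+b$.
- The rectangle $R$ is a union of $k+b$ parallel lines, so $w\le k+b$.

Since $c^2(a+b)\le a$, we get
$$
\begin{aligned}
(k+cw)^2&\le k^2+2ck(a+b)+c^2(a+b)(k+b)\\
&=k^2+k(a+b)+c^2(a+b)\,b\\
&\le(k+a)(k+b)=|R|.
\end{aligned}
$$
Take square roots, sum over $t$, and apply Cauchy–Schwarz:
$$
E+cT/D\ \le\ \sum_t\sqrt{|R_t|}\ \le\ \sqrt{s\,|X|\,|Y|}. \qquad ∎
$$

*Proof of Theorem 2.* Use the sets and cubes from the count in Section 2. For $x\in X$, the number of cubes through $x$ with $i$ free is $l^2$ if $x_i=1$, and $\binom{l+1}2\le l^2$ if $x_i=0$. The same holds for $Y$ with zeros and ones exchanged. So we may take $D=l^2$, and then $T/D=(l+1)m/6=E/6$. The Proposition gives the bound $(1+c/6)^2(l+1)^2=\gamma(l+1)^2$. ∎

## 4. Recursive majorities

### Proof of Theorem 3(a)

The identity $\mathrm{MAJ}_3(g,p,q)=(p\wedge q)\vee((p\vee q)\wedge g)$ gives $L_m(U_h)\le4h+1$.

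For the lower bound, first note that for any two variables $i,j$, some restriction turns $U_h$ into the majority of $i$, $j$ and a third variable. Indeed, take the gate of the defining tree where the paths from $i$ and $j$ to the root meet, and choose a variable below its third child. At every other gate on the three paths, set all variables below one off-path child to $0$ and all variables below the other to $1$.

In particular, every variable occurs in every formula for $U_h$. Suppose $i$ and $j$ each occur only once. Let $X$ and $Y$ consist of the points with two ones and with one one, respectively, in the free coordinates of this restriction. Both edges that flip $i$ lie in the rectangle of the unique leaf reading $i$. That rectangle therefore contains two of the three diagonals. The same holds for $j$, contradicting disjointness.

So all variables but at most one occur at least twice, and $L(U_h)\ge2(2h+1)-1=4h+1$. ∎

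### Proof of Theorem 3(b)

Index the variables of $B_h$ by their addresses $a\in\mathbb Z_3^h$. For $u\in\mathbb Z_3^h$, let $N(u)=\{a: a_j\ne u_j\text{ for all }j\}$. This is the set of leaves of a complete binary subtree of height $h$. Take as row $u$ the input that is $1$ exactly on $N(u)$, and as column $v$ the input that is $0$ exactly on $N(v)$. Then $B_h$ accepts the rows and rejects the columns.

In this proof, call $(u,v)$ an edge if $u_j\ne v_j$ for all $j$. There are $6^h$ edges among the $9^h$ cells.

If a leaf of a monotone formula reads variable $a$, then $a\in N(u)\cap N(v)$ for every cell $(u,v)$ of its rectangle. Three distinct elements of $\mathbb Z_3$ sum to zero, so the edges of this rectangle satisfy $v=-a-u$. As before, they span a square, now with the transposition
$$
(u,v)\longmapsto(-a-v,\,-a-u).
$$
Where $u_j\ne v_j$, this map leaves both entries unchanged. Where $u_j=v_j$, it replaces both by the element different from $u_j$ and $a_j$.

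Put two cells in the same class if they have the same set $J=\{j:u_j=v_j\}$ and agree outside $J$. There are $7^h$ classes, of which $7^h-6^h$ have $J\neq\emptyset$. Each of the latter has odd size $3^{|J|}$, and transposition pairs up its cells within each square. So the squares miss at least $7^h-6^h$ cells, and
$$
36^h=\Big(\sum_t k_t\Big)^2\le s\sum_t k_t^2\le s\,(9^h-7^h+6^h).\qquad ∎
$$

For $h=2$ the bound is $1296/68>19$, which gives $L_m(B_2)\ge20$. In general, $1/(1-\delta)\ge1+\delta$ shows that the bound is at least
$$
4^h+\Big(\big(\tfrac76\big)^h-1\Big)\big(\tfrac83\big)^h .
$$
Since $(7/6)^h-1\ge13/36$ for $h\ge2$, Ueno's general bound follows.

### Proof of Theorem 3(c)

We use the standard hard inputs for $B_h$: those on which no gate of the ternary tree receives three equal values. Let $X$ and $Y$ be the accepted and the rejected ones. Complementation shows that they have the same size $m$.

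For such an input, call a node *pivotal* if all nodes on its path to the root have the same value. There are $2^h$ pivotal variables and $2^{h-1}$ pivotal bottom gates. At each gate above a pivotal node, the two off-path children have different values, so that gate copies its on-path child.

Hence flipping a pivotal variable of $x\in X$ gives a point of $Y$, and $E\ge2^hm$. Likewise, freeing the three variables of a pivotal bottom gate gives a majority cube. Each such cube arises from three points of $X$, so there are $T=2^{h-1}m/3$ of them. A variable determines its bottom gate, so we may take $D=1$. The Proposition gives
$$
L(B_h)\ge(1+c/6)^2\,4^h=\gamma\,4^h. \qquad ∎
$$
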